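\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[title,titletoc]{appendix}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PV}{\mathrm{PV}\!\!\int}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Large $N$ asymptotics of the simplicial chiral model\\ and the order of its phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $U(N)$ principal chiral model on the complete graph with $d\ge2$ vertices as $N\to\infty$. We prove that the free energy is analytic in the coupling $\beta>0$ except at $\beta=1/d$, and that the transition at this point is continuous for $d\le4$ and of first order for $d\ge5$. This establishes the phase diagram predicted by Rossi and Tan and by Brower, Campostrini, Orginos, Rossi, Tan and Vicari. The latent heat is a theta constant with an algebraic nome. At the first order transition, the energy converges in law to the uniform distribution on the whole latent heat interval, which determines the zeros of the partition function near the critical point. The proofs use determinants of modified Bessel functions of half-integer order, a bound on Christoffel functions, and a displacement concavity property of the one-link integral.
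\end{abstract}

\tableofcontents

\section{Introduction}

The simplicial chiral model attaches a unitary matrix to each of the $d\ge2$ vertices of a simplex and couples every pair of them. Its partition function is
\begin{equation}\label{Z}
Z_N(\beta)=\int_{U(N)^d}\exp\Big(N\beta\sum_{i\neq j}\Tr U_iU_j^*\Big)\dd U_1\cdots\dd U_d,\qquad \beta>0,
\end{equation}
where $\dd U$ is the Haar probability measure. The energy per link is
\[
\cE_N=\frac{1}{d(d-1)N}\sum_{i\ne j}\Tr U_iU_j^*\in[-1,1].
\]
With $S=U_1+\dots+U_d$ we have $N^{-1}\Tr SS^*=d+d(d-1)\cE_N$. Thus \eqref{Z} is also the Laplace transform of the squared Hilbert--Schmidt norm of a sum of $d$ independent Haar unitaries, up to the factor $e^{-N^2\beta d}$.

The model can be expressed through determinants of modified Bessel functions. If $w=(w_1,\dots,w_N)$ are the eigenvalues of $AA^*$, the one-link integral is
\begin{equation}\label{B}
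B(w)=\int_{U(N)}e^{\Tr(AU^*+UA^*)}\dd U .
\end{equation}
Write $\Delta(w)=\prod_{i<j}(w_j-w_i)$. For $\alpha>-1$, put
\[
f_\alpha(x)=x^{-\alpha/2}I_\alpha(2\sqrt x)=\sum_{n\ge0}\frac{x^n}{n!\,\Gamma(n+\alpha+1)},\qquad C_\alpha=\prod_{k=0}^{N-1}\Gamma(\alpha+k+1),
\]
and
\begin{equation}\label{Balpha}
B_\alpha(w)=\frac{C_\alpha}{\Delta(w)}\det\big[(w_j\partial_{w_j})^kf_\alpha(w_j)\big]_{1\le j\le N,\ 0\le k<N}.
\end{equation}
It is classical that $B=B_0$; see \cite{BRT2,Bal}. If $A$ has independent centered complex Gaussian entries of variance $\beta/N$, then $e^{N\beta\Tr SS^*}=\mathbb E\,e^{N\Tr(AS^*+SA^*)}$. Hence
\begin{equation}\label{HS}
Z_N(\beta)=e^{-N^2\beta d}\;\mathbb E\big[B(N^2\lambda)^d\big],
\end{equation}
where $\lambda=(\lambda_1,\dots,\lambda_N)$ are the eigenvalues of $AA^*$.

For $d=2$, \eqref{Z} is the Gross--Witten--Wadia model \cite{GW,Wa}, whose third order transition at $\beta=1/2$ is known rigorously \cite{J,BDJ}. The case $d=3$ was solved at the level of theoretical physics in \cite{Fr,BRT1}. The large $N$ limit of \eqref{B} was derived in the same spirit by Br\'ezin and Gross \cite{BG} and by Brower and Nauenberg \cite{BN}.

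The model with general $d$ was introduced by Rossi and Tan \cite{RT}. It interpolates between the Gross--Witten--Wadia model and mean field theory, which has a first order transition. They inserted the Br\'ezin--Gross formula in \eqref{HS} and obtained a saddle point equation. Brower, Campostrini, Orginos, Rossi, Tan and Vicari \cite{BCORTV} studied this equation analytically and numerically. They concluded that the critical coupling is $1/d$ for every $d$, and that the transition is of first order exactly when $d>4$; see also \cite[Section 6]{RCV}.

To our knowledge, this phase diagram has not been proved for $d\ge3$. The general theory of unitary matrix integrals \cite{CGM,GN} applies at small $\beta$, and the variational formulas for spherical integrals in \cite{GH} do not locate singularities. There is also a specific obstacle. The saddle point equation is that of the $O(n)$ matrix model \cite{GK,EK} with $n=d-2$, and its energy is not a convex function of the eigenvalue density when $d>4$. The usual argument therefore does not show that a given solution is the global optimum, and it does not exclude other transitions.

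In this paper we prove the predicted phase diagram for all $d\ge2$. We remove the obstacle by showing that the relevant functional is concave in the quantile function, that is, displacement concave in the sense of McCann \cite{Mc}. The concavity is strict except along translations. Translation is a flat direction precisely at $\beta=1/d$, and following it at finite $N$ gives the law of the energy at the transition.

\subsection{Statement of results}

The first theorem shows that there is exactly one phase transition.

\begin{thm}\label{thm1}
Let $d\ge2$. The limit
\[
F(\beta)=\lim_{N\to\infty}N^{-2}\log Z_N(\beta)
\]
exists for all $\beta>0$ and is given by the variational formula \eqref{F} below. The function $F$ is real analytic on $(0,1/d)$ and on $(1/d,\infty)$, and it is not analytic at $1/d$. For $\beta\ne1/d$, the energy $\cE_N$ converges in probability to $u(\beta)=F'(\beta)/(d(d-1))$.
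\end{thm}

Let $u_-$ and $u_+$ be the limits of $u(\beta)$ as $\beta\uparrow1/d$ and $\beta\downarrow1/d$. For $d\ge5$, define $\theta>0$ and two theta constants by
\begin{equation}\label{theta}
2\cosh\theta=\sqrt d,\qquad \vartheta_3=\sum_{n\in\mathbb Z}e^{-\theta n^2},\qquad \vartheta_4=\sum_{n\in\mathbb Z}(-1)^ne^{-\theta n^2}.
\end{equation}

\begin{thm}\label{thm2}
For $d=2,3,4$, the function $F$ is continuously differentiable, and $u_-=u_+$ equals $\frac12$, $\frac{11}{24}$ and $\frac{\pi^2}{9}-\frac23$, respectively. For $d\ge5$, the transition is of first order, with
\begin{align}
u_+&=\frac1{d-1}\Big(\frac{d-4}{12}\big(1+\vartheta_3^4+\vartheta_4^4\big)-2\Big),\label{uplus}\\
u_+-u_-&=\frac{d-4}{4(d-1)}\,\vartheta_4^4=\frac{d-4}{4(d-1)}\prod_{n=1}^\infty\tanh^4\frac{n\theta}{2}.\label{latent}
\end{align}
\end{thm}

\begin{rem}
The saddle point equation near $\beta=1/d$ is analysed in \cite{BCORTV,RCV}, and we claim no priority for the explicit critical quantities. What is new in Theorems \ref{thm1} and \ref{thm2} is the proof that they describe \eqref{Z} and that no other transition occurs. The jump \eqref{latent} is about $5.3\times10^{-8}$ for $d=5$ and tends to $1/4$ as $d\to\infty$. It resembles Baxter's formula \cite{Bax} for the latent heat of the planar Potts model, with $d$ in place of the number of states.
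\end{rem}

The last theorem describes the model at the transition point. We have not found it in the physics literature.

\begin{thm}\label{thm3}
Let $d\ge5$ and $\beta=1/d$. Then $\cE_N$ converges in law to the uniform distribution on $[u_-,u_+]$. Consequently, with $L=d(d-1)(u_+-u_-)$,
\begin{equation}\label{fss}
\lim_{N\to\infty}\frac{Z_N(1/d+\tau/N^2)}{Z_N(1/d)}=e^{\tau d(d-1)u_-}\,\frac{e^{\tau L}-1}{\tau L}
\end{equation}
locally uniformly for $\tau\in\mathbb C$. For each fixed integer $k\neq0$ and all large $N$, the function $Z_N$ has a simple zero at $1/d+(2\pi ik+o(1))/(LN^2)$.
\end{thm}

\begin{rem}
At an ordinary first order transition of a lattice system, the energy concentrates on the values of the two pure phases \cite{BK}. Here every intermediate value is equally likely. A flat direction also occurs at the large $N$ Hagedorn transition \cite{AMMPV}, where the effective action is explicitly quadratic.
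\end{rem}

Section \ref{sec2} treats the one-link integral. It contains a proof of the Br\'ezin--Gross formula and the exponential estimate needed for Theorem \ref{thm3}. In Section \ref{sec3} we derive the variational problem and study it for $\beta\ne1/d$. In Section \ref{sec4} we solve it at $\beta=1/d$ and prove Theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm3} is proved in Section \ref{sec5}. The facts about equilibrium measures that we use are listed in the Appendix.

\section{Asymptotics of the one-link integral}\label{sec2}

For a vector $w$ and a number $s$, we write $w+s$ for the vector with entries $w_j+s$.

\subsection{Concavity and translations}

\begin{lem}\label{lem:B}
\begin{itemize}
\item[\rm(a)] The function $\log B$ is symmetric and concave on $[0,\infty)^N$, it vanishes at $0$, and $|\log B(w)-\log B(w')|\le2\sum_j|\sqrt{w_j}-\sqrt{w'_j}|$.
\item[\rm(b)] For $s\ge0$, put $P(w;s)=e^{-s}B(w+s)/B(w)$. Then $P(w;s)\le1$. If $c>s$, $\delta>0$ and $\sum_j(w_j+c)^{-1/2}\ge2+\delta$, then
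\begin{equation}\label{gap}
1-P(w;s)\le s(1+c)e^{-2\delta\sqrt{c-s}}.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Symmetry and the Lipschitz bound follow from \eqref{B} with $A$ diagonal. For the rest we use the hard edge of the Laguerre ensemble, as in \cite{FH}. Put $D(x)=\prod_j(x+w_j)$ and
\[
Q_n(w)=\int_{0<x_1<\dots<x_n}\Delta(x)^2\prod_{l=1}^nD(x_l)e^{-x_l/n}\dd x .
\]
By the determinant formula for averages of products of characteristic polynomials \cite{BH}, $Q_n(w)$ is a constant multiple of $\det[L_{n+k}(-w_j/n)]/\Delta(w)$, where $L_m$ is the Laguerre polynomial and $0\le k<N$. The $k$-th difference of $L_n(-x),\dots,L_{n+k}(-x)$ is
\[
L_{n+k}^{(-k)}(-x)=\frac{n!}{(n+k)!}\,x^kL_n^{(k)}(-x).
\]
Moreover $n^{-k}L_n^{(k)}(-x/n)\to f_k(x)=\partial_x^kf_0(x)$ locally uniformly in $\mathbb C$ \cite[Theorem 8.1.3]{Sz}. Comparison with \eqref{Balpha} gives
\begin{equation}\label{Qlim}
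\lim_{n\to\infty}Q_n(w)/Q_n(0)=B(w).
\end{equation}
The integrand of $Q_n$ is log-concave in $(x,w)$ on a convex set. By Pr\'ekopa's theorem \cite{Pr}, $\log Q_n$ is concave in $w$, and (a) follows.

Translating the $x_l$ shows that $e^{-s}Q_n(w+s)/Q_n(w)$ is the probability that $x_1>s$ in the ensemble defined by $Q_n(w)$. Hence $P\le1$, and $1-P\le\limsup_n\int_0^s\varrho_n(x)\dd x$, where $\varrho_n$ is the one-point function
\[
\varrho_n(x)=D(x)e^{-x/n}\max_{\deg p<n}\frac{p(x)^2}{\int_0^\infty p(y)^2D(y)e^{-y/n}\dd y}.
\]
Let $x\in[0,s]$, $\eta=\sqrt{c-x}$ and $z_j=\sqrt{w_j+c}$. For a real polynomial $p$, put $q(t)=p(c+t^2)\prod_j(t+iz_j)$. Then
\[
\int_c^\infty p(y)^2D(y)e^{-y/n}\dd y=e^{-c/n}\int_{\mathbb R}|q(t)|^2|t|e^{-t^2/n}\dd t,\qquad |q(i\eta)|^2=p(x)^2\prod_j(z_j+\eta)^2 .
\]
The orthonormal polynomials for the weight $|t|e^{-t^2/n}$ are
\[
\frac{L_m(t^2/n)}{\sqrt n}\qquad\text{and}\qquad \frac{tL_m^{(1)}(t^2/n)}{n\sqrt{m+1}},
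\]
and only those with $m<n+N$ occur in the expansion of $q$. For $y\ge0$, the power series gives $L_m(-y)\le e^{2\sqrt{my}}$, and so $L^{(1)}_m(-y)=\sum_{l\le m}L_l(-y)\le(m+1)e^{2\sqrt{my}}$. By the Cauchy--Schwarz inequality,
\[
|q(i\eta)|^2\le(1+o(1))(1+\eta^2)e^{4\eta}\int_{\mathbb R}|q(t)|^2|t|e^{-t^2/n}\dd t
\]
as $n\to\infty$, uniformly in $x$ and $p$. Since $D(x)=\prod_j(z_j^2-\eta^2)$, we get
\[
\varrho_n(x)\le(1+o(1))(1+c)e^{4\eta}\prod_j\frac{z_j-\eta}{z_j+\eta}\le(1+o(1))(1+c)\exp\Big(4\eta-2\eta\sum_j\frac1{z_j}\Big).
\]
This implies \eqref{gap}.
\end{proof}

\subsection{Determinants of half-integer order}

We now compare $B_0$ with $B_{\pm1/2}$, which are elementary.

\begin{lem}\label{lem:half}
Let $z_j=\sqrt{w_j}$ and $0<\eta<\min_jz_j$. Suppose that
\[
\varepsilon:=e^{-4\eta}\prod_j\frac{z_j+\eta}{z_j-\eta}<1 .
\]
Then, with $B^*=(2\sqrt\pi)^{-N}e^{2\sum_jz_j}\prod_{i<j}(z_i+z_j)^{-1}$,
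\[
C_{1/2}(1-\varepsilon)^N\frac{B^*}{z_1\cdots z_N}\le B(w)\le C_{-1/2}(1+\varepsilon)^NB^* .
\]
\end{lem}

\begin{proof}
By continuity we may assume that the $z_j$ are distinct. The Cauchy--Binet formula gives
\[
B_\alpha(w)=\sum_{0\le n_0<\dots<n_{N-1}}\Delta(n)\prod_{k=0}^{N-1}\frac{\Gamma(\alpha+k+1)}{n_k!\,\Gamma(\alpha+n_k+1)}\cdot\frac{\det[w_j^{n_k}]}{\Delta(w)} .
\]
The last factor is a Schur polynomial, and $n_k\ge k$. So each term is nonnegative and nonincreasing in $\alpha$, and $0<B_{1/2}\le B\le B_{-1/2}$.

We have $\sqrt\pi f_{-1/2}(z^2)=\cosh2z$ and $\sqrt\pi f_{1/2}(z^2)=z^{-1}\sinh 2z$. After column operations and the removal of scalar factors, the determinants in \eqref{Balpha} become $\det[z_j^ke^{2z_j}\pm(-z_j)^ke^{-2z_j}]$. Expand them according to the set of rows in which the second term is chosen. Cauchy's determinant formula then gives the soliton-type expressions
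\[
B_{-1/2}=C_{-1/2}B^*\det(I+H),\qquad B_{1/2}=\frac{C_{1/2}B^*}{z_1\cdots z_N}\det(I-H),
\]
where
\[
H_{ij}=\frac{r_i}{z_i+z_j},\qquad r_i=2z_ie^{-4z_i}\prod_{k\ne i}\frac{z_k+z_i}{z_k-z_i}.
\]

It remains to show that every eigenvalue $\xi$ of $H$ satisfies $|\xi|\le\varepsilon$. Let $Hv=\xi v$ with $v\neq0$, and put
\[
p(t)=\sum_j\frac{v_j}{t+z_j},\qquad q(t)=\sum_j\frac{\bar v_j}{t+z_j},\qquad \chi(t)=e^{-4t}\prod_k\frac{z_k+t}{z_k-t}.
\]
Then $r_ip(z_i)=\xi v_i$, and $\chi$ has residue $-r_i$ at $z_i$. Closing the contour to the right, we find
\[
\frac1{2\pi i}\int_{\eta-i\infty}^{\eta+i\infty}\chi pq\,\dd t=\sum_ir_ip(z_i)q(z_i)=\xi\sum_{i,j}\frac{v_i\bar v_j}{z_i+z_j}.
\]
The last sum is $\int_0^\infty|\sum_jv_je^{-z_jx}|^2\dd x>0$. On the contour we have $|\chi|\le\varepsilon$. By Plancherel's theorem, the integrals of $|p|^2/2\pi$ and $|q|^2/2\pi$ along the contour equal $\int_0^\infty e^{-2\eta x}|\sum_jv_je^{-z_jx}|^2\dd x$. Hence $|\xi|\le\varepsilon$.
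\end{proof}

\subsection{The Br\'ezin--Gross formula}

Let $\cP$ be the set of probability measures on $[0,\infty)$ with finite mean $m(\mu)$, equipped with the weak topology. For $\mu\in\cP$ and $s\ge0$, define
\begin{align*}
\sigma_\mu(s)&=\int\frac{\dd\mu(\lambda)}{\sqrt{\lambda+s}},\qquad c(\mu)=\min\{s\ge0:\sigma_\mu(s)\le2\}\in[0,\tfrac14],\\
G_\mu(s)&=2\int\sqrt{\lambda+s}\,\dd\mu-\frac12\iint\log\big(\sqrt{\lambda+s}+\sqrt{\lambda'+s}\big)\dd\mu\,\dd\mu-s-\frac34,
\end{align*}
and set $W(\mu)=G_\mu(c(\mu))$. Direct differentiation gives
\begin{equation}\label{Gprime}
G_\mu'(s)=-\big(1-\tfrac12\sigma_\mu(s)\big)^2,\qquad s>0 .
\end{equation}
For $\lambda\in[0,\infty)^N$, let $\mu_\lambda=N^{-1}\sum_j\delta_{\lambda_j}$ and $W_N(\lambda)=N^{-2}\log B(N^2\lambda)$. The limit in the next proposition is the formula of \cite{BG,BN}.

\begin{pro}\label{pro:BG}
If $\mu_\lambda\to\mu$ as $N\to\infty$ and $m(\mu_\lambda)$ stays bounded, then $W_N(\lambda)\to W(\mu)$. The functional $W$ is continuous on each set $\{m\le M\}$ and satisfies $W\le2\sqrt m$. It is a concave function of the quantile function $X$ of $\mu$.
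\end{pro}

\begin{proof}
Let $c=c(\mu)$ and $s>c$, so that $\sigma_\mu(s)<2$. Apply Lemma \ref{lem:half} with $w=N^2(\lambda+s)$ and $\eta=N\epsilon$, where $\epsilon>0$ is small. Then $N^{-1}\log\varepsilon$ tends to $2\epsilon(\sigma_\mu(s)-2)+O(\epsilon^3)<0$. Since $N^{-2}\log C_{\pm1/2}=\frac12\log N-\frac34+o(1)$, we obtain $W_N(\lambda+s)\to G_\mu(s)+s$. By Lemma \ref{lem:B}(a), a translation by $t$ changes $W_N$ by at most $2\sqrt t$. Letting $s\downarrow c$ therefore gives $W_N(\lambda+c)\to W(\mu)+c$.

If $c>0$, take $0<s<c'<c$. Then $\sigma_\mu(c')>2$, and \eqref{gap} shows that $P(N^2\lambda;N^2s)\to1$. Thus $W_N(\lambda+s)-W_N(\lambda)\to s$. Letting $s\uparrow c$ proves the convergence.

Now take $\lambda_j=N\int_{(j-1)/N}^{j/N}X$, which depends linearly on $X$, and pass to the limit in Lemma \ref{lem:B}(a). This gives the concavity, the bound $W\le2\sqrt m$, and the estimate $|W(\mu)-W(\mu')|\le2\int_0^1|\sqrt X-\sqrt{X'}|$. The last estimate implies the continuity.
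\end{proof}

\section{The variational problem}\label{sec3}

From now on $g=1/\beta$. Put $\Sigma(\mu)=\iint\log|\lambda-\lambda'|\dd\mu\,\dd\mu$ and
\[
\cJ_g(\mu)=\Sigma(\mu)+d\,W(\mu)-g\,m(\mu),\qquad J(g)=\sup_{\mu\in\cP}\cJ_g(\mu).
\]

\subsection{The free energy}

Let $\mathbb P_N$ be the law of $(U_1,\dots,U_d,A)$ with density proportional to
\[
\exp\big(N\Tr(AS^*+SA^*)-Ng\Tr AA^*\big).
\]
Under $\mathbb P_N$, the $U_i$ have the Gibbs distribution of \eqref{Z}. The matrix $A-\beta S$ is independent of them and has independent centered complex Gaussian entries of variance $\beta/N$. The eigenvalues of $AA^*$, listed in random order, have density
\begin{equation}\label{pN}
p_N(\lambda)\propto\Delta(\lambda)^2\exp\Big(N^2d\,W_N(\lambda)-Ng\sum_j\lambda_j\Big).
\end{equation}

\begin{pro}\label{pro:F}
The functional $\cJ_g$ attains its maximum, and
\begin{equation}\label{F}
\lim_{N\to\infty}N^{-2}\log Z_N(\beta)=F(\beta):=\tfrac32-\beta d-\log\beta+J(1/\beta).
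\end{equation}
Under $\mathbb P_N$, the measure $\mu_\lambda$ lies in any given neighborhood of the set of maximizers with probability tending to one. Any two maximizers are translates of each other. The left and right derivatives of $F$ at $\beta$ are
\begin{equation}\label{Fprime}
g^2m(\mu)-g-d,
\end{equation}
where $\mu$ is the maximizer with the smallest and the largest mean, respectively.
\end{pro}

\begin{proof}
For the Gaussian matrix in \eqref{HS}, the measure $\mu_\lambda$ satisfies a large deviation principle at speed $N^2$ with good rate function $gm-\Sigma-\frac32-\log g$ \cite{HP}. On each compact set $\{m\le M\}$, Proposition \ref{pro:BG} shows that $W$ is continuous and that $W_N(\lambda)-W(\mu_\lambda)\to0$ uniformly. The set $\{m>M\}$ is negligible as $M\to\infty$, because $W_N\le2\sqrt m$ and $gN^2m(\mu_\lambda)$ has the Gamma distribution of shape $N^2$. The bound $W\le2\sqrt m$ also shows that $\cJ_g$ has compact superlevel sets. Varadhan's lemma now gives \eqref{F} and the concentration.

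In terms of the quantile function, $\Sigma=2\iint_{s>t}\log(X(s)-X(t))\dd s\,\dd t$. This is concave, and strictly so along a segment unless its endpoints differ by a constant. Since $W$ is concave and $m$ is linear in $X$, two maximizers are translates.

Let $g_n\to g$ and let $\mu_n$ maximize $\cJ_{g_n}$. Then $\cJ_g(\mu_n)\to J(g)$, so a subsequence converges to a maximizer $\mu$ of $\cJ_g$. Both terms in $\cJ_g=\cJ_{g/2}-\frac g2m$ are upper semicontinuous, hence $m(\mu_n)\to m(\mu)$ along this subsequence. As $-m(\mu_n)$ is a subgradient of the convex function $J$ at $g_n$, the one-sided derivatives of $J$ at $g$ are the extreme values of $-m$ over the maximizers. This gives \eqref{Fprime}.
\end{proof}

\subsection{The Euler--Lagrange condition}

For $\mu\in\cP$, we write
\[
c=c(\mu),\qquad \zeta=\sqrt{\lambda+c},\qquad \sigma=\sigma_\mu(c),
\]
and we let $\nu$ be the law of $\zeta$ under $\mu$. Thus $\sigma\le2$, with equality if $c>0$. Define
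\[
\Upsilon_\mu(\lambda)=2\zeta-\int\log(\zeta+\zeta')\dd\nu(\zeta'),\qquad V_\mu(\lambda)=g\lambda-d\,\Upsilon_\mu(\lambda).
\]
The function $\Upsilon_\mu$ is continuous on $[0,\infty)$ and holomorphic for $\operatorname{Re}\lambda>-c$. Its derivative is
\begin{equation}\label{y}
y_\mu(\lambda)=\frac{2-\sigma}{2\zeta}+\frac12\int\frac{\dd\nu(\zeta')}{\zeta'(\zeta+\zeta')} .
\end{equation}
For $\lambda>0$ it is strictly decreasing and satisfies $0<y_\mu\le1/\zeta$. Symmetrization gives $\int y_\mu\dd\mu=\sigma-\sigma^2/4$. In particular, $V_\mu$ is strictly convex and the Appendix applies to it.

We need one observation about the dependence of $W$ on $c(\mu)$. Let $\mu^\tau$ be a family of measures with $\sigma_{\mu^\tau}(c)=\sigma+O(\tau)$. Then
\begin{equation}\label{freeze}
W(\mu^\tau)=G_{\mu^\tau}(c)+O(\tau^2),\qquad \tau\to0.
\end{equation}
Indeed, if $\sigma<2$, then $c(\mu^\tau)=c=0$ for small $\tau$. If $\sigma=2$, then $\sigma_{\mu^\tau}(s)=2+O(\tau)$ for all $s$ between $c$ and $c(\mu^\tau)$, and we integrate \eqref{Gprime}.

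\begin{lem}\label{lem:EL}
A measure $\mu\in\cP$ maximizes $\cJ_g$ if and only if it is the equilibrium measure of $V_\mu$.
\end{lem}

\begin{proof}
Let $\mu$ be a maximizer. Take $\mu'\in\cP$ with finite energy and $\sigma_{\mu'}(0)<\infty$, and put $\mu^\tau=(1-\tau)\mu+\tau\mu'$. Then $G_{\mu^\tau}(c)$ is a quadratic polynomial in $\tau$ with linear coefficient $\int\Upsilon_\mu\dd(\mu'-\mu)$. Also $\Sigma(\mu^\tau)\ge(1-\tau)\Sigma(\mu)+\tau\Sigma(\mu')$. By \eqref{freeze} and maximality,
\[
\Sigma(\mu')-\int V_\mu\dd\mu'\le\Sigma(\mu)-\int V_\mu\dd\mu .
\]
The condition $\sigma_{\mu'}(0)<\infty$ is removed by translating $\mu'$ slightly to the right. So $\mu$ is the equilibrium measure.

Conversely, let $\mu$ be the equilibrium measure of $V_\mu$, and let $\mu'$ be a maximizer. Both have compact support by (A1). Let $\mu^\tau$ now have the quantile function $X_\tau=(1-\tau)X+\tau X'$. Then
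\[
W(\mu^\tau)\le G_{\mu^\tau}(c)+O(\tau^2).
\]
This follows from \eqref{freeze} if $c>0$, and from the monotonicity of $G_{\mu^\tau}$ if $c=0$. For $\tau\le\frac12$, the function $\zeta_\tau=\sqrt{X_\tau+c}$ satisfies $\zeta_\tau\ge\zeta_0/\sqrt2$ and $|\partial_\tau\zeta_\tau|\le C/\zeta_0$. Hence the $\tau$-derivatives of the integrands in $G_{\mu^\tau}(c)$ and in $\int\Upsilon_\mu\dd\mu^\tau$ are dominated by $C/(\zeta_0\zeta_0')$, which is integrable because $\sigma\le2$. Differentiating under the integral, we see that these two quantities have the same derivative at $\tau=0$. Therefore
\[
\cJ_g(\mu^\tau)=\Big[\Sigma(\mu^\tau)-\int V_\mu\dd\mu^\tau\Big]+d\Big[W(\mu^\tau)-\int\Upsilon_\mu\dd\mu^\tau\Big]\le\cJ_g(\mu)+o(\tau).
\]
Since $\cJ_g(\mu^\tau)$ is concave in $\tau$, we conclude that $\cJ_g(\mu')\le\cJ_g(\mu)$.
\end{proof}

\subsection{The two phases}

\begin{pro}\label{pro:phases}
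For $g\ne d$, the maximizer $\mu$ is unique and is supported on an interval $I=[\lambda_-,\lambda_+]$. There is a function $h$, analytic and positive on $I$, such that the following holds.
\begin{itemize}
\item[\rm(a)] If $g>d$, then $c>0$, $\lambda_-=0$, and $\mu$ has density $h(\lambda)\sqrt{(\lambda_+-\lambda)/\lambda}$.
\item[\rm(b)] If $g<d$, then $c=0$, $\lambda_->0$, and $\mu$ has density $h(\lambda)\sqrt{(\lambda-\lambda_-)(\lambda_+-\lambda)}$. Moreover,
\begin{equation}\label{sigma}
2-\sigma=2\sqrt{1-g/d}.
\end{equation}
\end{itemize}
\end{pro}

\begin{proof}
By Lemma \ref{lem:EL} and (A1), the support of a maximizer $\mu$ is a compact interval. The functional $\Sigma(\cdot)-\int V_\mu\dd(\cdot)$ is stationary at $\mu$ under the maps $\lambda\mapsto\lambda+\tau\lambda/(\lambda+\epsilon)$, which preserve $[0,\infty)$ for small $|\tau|$. This gives
\[
\epsilon\Big(\int\frac{\dd\mu}{\lambda+\epsilon}\Big)^2=\int\frac{\lambda}{\lambda+\epsilon}V_\mu'(\lambda)\dd\mu .
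\]
Letting $\epsilon\to0$, we obtain
\begin{equation}\label{pressure}
\Pi:=\lim_{\epsilon\to0}\epsilon\Big(\int\frac{\dd\mu}{\lambda+\epsilon}\Big)^2=g-d+d\Big(1-\frac\sigma2\Big)^2 .
\end{equation}
Since $\sqrt\epsilon/(\lambda+\epsilon)\le1/\sqrt\lambda$, dominated convergence shows that $\Pi=0$ whenever $\sigma_\mu(0)<\infty$.

If $g>d$, then $\Pi>0$, so $\sigma_\mu(0)=\infty$. Hence $c>0$ and $\lambda_-=0$, and no other translate of $\mu$ is a maximizer. The potential $V_\mu$ is analytic near $I$, so (A3) gives the density, with $h\ge h(0)\geq0$ on $I$. Finally, $h(0)\neq0$ because $\sigma_\mu(0)=\infty$.

If $g<d$, then $\Pi\ge0$ forces $\sigma<2$. Hence $c=0$ and $\Pi=0$, which is \eqref{sigma}. Distinct translates have distinct values of $\sigma_\mu(0)$, so the maximizer is unique. By \eqref{y}, $V_\mu'(\lambda)\le g-\delta\lambda^{-1/2}$ for some $\delta>0$. The derivative in $l_-$ of the functional in (A2) therefore tends to $+\infty$ as $l_-\downarrow0$. So $\lambda_->0$, and (A3) applies.
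\end{proof}

\subsection{Analytic dependence on the coupling}

\begin{pro}\label{pro:analytic}
The function $J$ is real analytic on $(0,d)\cup(d,\infty)$.
\end{pro}

\begin{proof}
We parametrize the maximizers by transport maps, as in \cite{BFG}. Fix $g_0\ne d$. Let $\mu$, $I$ and $h$ be as in Proposition \ref{pro:phases}, and let $V=V_\mu$. Choose the interior $\Omega$ of a thin ellipse with foci $\lambda_\pm$, such that $\overline\Omega\subset\{\operatorname{Re}\lambda>-c\}$ and $h$ is holomorphic and nonzero on $\overline\Omega$.

Let $\mathcal A$ be the Banach space of bounded holomorphic functions on $\Omega$ that are real on $I$. Put $\mathcal A_0=\mathcal A$ if $g_0<d$, and $\mathcal A_0=\{v\in\mathcal A:v(0)=0\}$ if $g_0>d$. By the maximum principle, the divided difference
\[
[v](\lambda,t)=\frac{v(\lambda)-v(t)}{\lambda-t}
\]
is bounded by $C\|v\|$ on $\Omega\times I$.

For small $v\in\mathcal A_0$, let $T=\mathrm{id}+v$ and let $\mu^v$ be the image of $\mu$ under $T$. Then $c(\mu^v)$ is analytic in $v$: it vanishes if $g_0<d$, and it is the simple root of $\sigma_{\mu^v}(s)=2$ if $g_0>d$. Consequently
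\[
\mathcal M(v,g)=V+2\int\log\big(1+[v](\cdot,t)\big)\dd\mu(t)-gT+d\,\Upsilon_{\mu^v}\circ T
\]
is an analytic map from a neighborhood of $(0,g_0)$ to $\mathcal A/\mathbb R$, and $\mathcal M(0,g_0)=0$. Write $\Lambda_\mu(\lambda)=\int\log|\lambda-t|\dd\mu(t)$. By (A1), we have on $I$, modulo constants,
\begin{equation}\label{Meff}
\mathcal M(v,g)=(2\Lambda_{\mu^v}-V_{\mu^v})\circ T,
\end{equation}
where $V_{\mu^v}$ is formed with the coupling $g$.

The derivative of $\mathcal M$ in $v$ at $(0,g_0)$ is $\Xi+\mathcal K$, where
\[
\Xi v=2\int[v](\cdot,t)\dd\mu(t)-V'v,\qquad \mathcal Kv=d\,\partial_\tau\Upsilon_{\mu^{\tau v}}\big|_{\tau=0}.
\]
The function $\mathcal Kv$ is holomorphic and bounded by $C\|v\|$ on a fixed neighborhood of $\overline\Omega$, so $\mathcal K$ is compact. To invert $\Xi$, put $R(t)=\sqrt{(t-\lambda_-)(\lambda_+-t)}$ and write $v\,\dd\mu=\varphi R\,\dd t$. Thus $\varphi=vh$ if $g_0<d$, and $\varphi=vh/t$ if $g_0>d$. In both cases $v\mapsto\varphi$ is an isomorphism from $\mathcal A_0$ onto $\mathcal A$. In the interior of $I$ we have
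\[
\Xi v(\lambda)=-2\,\PV_I\frac{\varphi(t)R(t)}{\lambda-t}\dd t .
\]
By the inversion formula for the finite Hilbert transform \cite[Section 4.3]{Tr}, the equation $\Xi v=f$ modulo constants has the unique solution
\[
\varphi=-\frac1{2\pi^2}\int_I[f](\cdot,t)\frac{\dd t}{R(t)} .
\]
Hence $\Xi:\mathcal A_0\to\mathcal A/\mathbb R$ is an isomorphism, and $\Xi+\mathcal K$ is Fredholm of index zero.

Suppose that $(\Xi+\mathcal K)v$ is constant, and put $\Phi(\tau)=\cJ_{g_0}(\mu^{\tau v})$. By \eqref{freeze} and \eqref{Meff},
\[
\Phi'(\tau)=\int\frac{v\,\partial_\lambda\mathcal M(\tau v,g_0)}{1+\tau v'}\dd\mu,
\]
so $\Phi''(0)=0$. On the other hand,
\[
\Phi''(0)=-\iint[v]^2\dd\mu\,\dd\mu+d\,\partial_\tau^2W(\mu^{\tau v})\big|_{\tau=0}.
\]
The second term is nonpositive by Proposition \ref{pro:BG}. Both terms therefore vanish, and $v$ is constant. If $g_0>d$, then $v=v(0)=0$. If $g_0<d$, the second term equals $d\,v^2(1-\sigma/2)\sigma_\mu'(0)$ by \eqref{Gprime}, and again $v=0$.

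The analytic implicit function theorem now gives an analytic family $v_g$ with $\mathcal M(v_g,g)=0$ for $g$ near $g_0$. By \eqref{Meff}, (A4) and Lemma \ref{lem:EL}, the measure $\mu^{v_g}$ maximizes $\cJ_g$. Hence $J'(g)=-m(\mu^{v_g})$ is analytic.
\end{proof}

\section{The critical point}\label{sec4}

In the variable $\zeta$, the condition that $2\Lambda_\mu-V_\mu$ be constant on the support reads
\begin{equation}\label{saddle}
2\,\PV\frac{\dd\nu(\zeta')}{\zeta-\zeta'}-(d-2)\int\frac{\dd\nu(\zeta')}{\zeta+\zeta'}=2g\zeta-2d .
\end{equation}
This is the saddle point equation of \cite{RT,BCORTV}, in our normalization. Let $\omega(z)=\int(z-\zeta)^{-1}\dd\nu(\zeta)$. For $d\neq4$, put
\begin{equation}\label{f}
f(z)=\omega(z)+2-\frac{2g}{4-d}\,z .
\end{equation}
Then \eqref{saddle} takes the homogeneous form familiar from the $O(n)$ model \cite{GK,EK},
\begin{equation}\label{hom}
f_+(\zeta)+f_-(\zeta)+(d-2)f(-\zeta)=0,
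\end{equation}
where $f_\pm$ are the boundary values from above and below.

\subsection{The maximizers at $g=d$}

For $d\ge5$, use \eqref{theta} and put
\[
a=\tfrac12\vartheta_4^2\tanh\theta,\qquad b=\tfrac12\vartheta_3^2\tanh\theta .
\]
For $d=2,3,4$, put $a=0$ and $b=2,\sqrt3,\pi/2$, respectively.

\begin{pro}\label{pro:crit}
There is a probability measure $\nu_*$ with support $[a,b]$ such that
\begin{equation}\label{mplus}
\int\frac{\dd\nu_*}{\zeta}=2,\qquad \int\zeta^2\dd\nu_*=m_+:=\frac{a^2+b^2}3+\frac{d-4}{12d},
\end{equation}
and such that the maximizers of $\cJ_d$ are exactly the images $\rho_t$ of $\nu_*$ under $\zeta\mapsto\zeta^2-a^2+t$, for $0\le t\le a^2$. They satisfy $c(\rho_t)=a^2-t$. The density of $\nu_*$ is positive on $(a,b)$. It is H\"older continuous and vanishes at both endpoints.
\end{pro}

\begin{proof}
First let $d\ge5$, and put $k=\tanh\theta$. By the classical relations between theta constants and complete elliptic integrals \cite[Section 20.9]{DLMF}, the modulus $a/b=\vartheta_4^2/\vartheta_3^2$ has $K'=\frac\pi2\vartheta_3^2$ and $K/K'=\theta/\pi$. Thus $kK/b=\theta$ and $kK'/b=\pi$. Define
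\[
\phi(z)=k\int_z^\infty\frac{\dd t}{\sqrt{(t^2-a^2)(t^2-b^2)}},\qquad \psi(\zeta)=k\int_\zeta^b\frac{\dd t}{\sqrt{(t^2-a^2)(b^2-t^2)}},
\]
for $z\in\mathbb C\setminus[-b,b]$ and $\zeta\in[a,b]$. The first root behaves like $t^2$ at infinity. The function $\phi$ is odd, $\phi(b)=\theta$, and $\psi$ decreases from $\pi$ to $0$. For $\zeta\in(a,b)$,
\begin{equation}\label{phibv}
\phi_\pm(\zeta)=\theta\mp i\psi(\zeta),\qquad \phi_\pm(-\zeta)=-\theta\mp i\psi(\zeta),
\end{equation}
and $\phi_+-\phi_-=-2\pi i$ on $(-a,a)$. Hence
\[
f(z)=C\,z\cosh(\theta+\phi(z)),\qquad C=\frac{2\cosh\theta}{\sinh^2\theta},
\]
extends holomorphically to $\mathbb C\setminus[a,b]$, and it is bounded near $[a,b]$. By \eqref{phibv},
\[
f_\pm(\zeta)=C\zeta\cosh(2\theta\mp i\psi),\qquad f(-\zeta)=-C\zeta\cos\psi .
\]
Since $2\cosh2\theta=d-2$, equation \eqref{hom} holds.

Define $\omega$ by \eqref{f} with $g=d$. From $\phi(z)=k/z+k(a^2+b^2)/(6z^3)+O(z^{-5})$ and $k^2=(d-4)/d$, we find
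\[
\omega(z)=\frac1z+\frac{a^2+b^2+k^2}{3z^2}+\frac{m_+}{z^3}+O(z^{-4}).
\]
So $\omega$ is the Stieltjes transform of the measure of mass one given by its jump,
\begin{equation}\label{nustar}
\dd\nu_*(\zeta)=\frac d\pi\,\frac{\sin\psi(\zeta)}{\sinh\theta}\,\zeta\,\dd\zeta,\qquad a<\zeta<b,
\end{equation}
and this density is positive. As $f(0)=0$, we have $\omega(0)=-2$. This proves \eqref{mplus} and \eqref{saddle}.

Next let $d\in[2,4)$ be real, and write $d=4\cos^2\gamma$ with $0<\gamma\le\pi/4$. Use the same formulas with $\theta=i\gamma$, $k=i\tan\gamma$, $a=0$ and $b=\pi\tan\gamma/(2\gamma)$. Now
\[
\phi(z)=\frac{2i\gamma}\pi\arcsin\frac bz,\qquad \psi(\zeta)=\frac{2i\gamma}\pi\operatorname{arccosh}\frac b\zeta .
\]
The relations \eqref{phibv} still hold, the density \eqref{nustar} is positive, and $f(z)=O(|z|^{1-2\gamma/\pi})$ at the origin. The argument above therefore applies, with $\omega(0)$ understood as a limit from the left. This covers $d=2$ and $d=3$. As $d\uparrow4$, the density tends to $8\pi^{-2}\zeta\operatorname{arccosh}(b/\zeta)$ with $b=\pi/2$. The identities \eqref{mplus} and \eqref{saddle} pass to the limit, which covers $d=4$.

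In all cases $\rho=\rho_{a^2}$ has $\sigma_\rho(0)=2$ and $c(\rho)=0$. By \eqref{saddle}, (A4) and Lemma \ref{lem:EL}, it maximizes $\cJ_d$. All other maximizers are translates of $\rho$. For $0\le t\le a^2$, we have $c(\rho_t)=a^2-t$, so $W(\rho_t)-m(\rho_t)$ and $\cJ_d(\rho_t)$ do not depend on $t$. A translation of $\rho$ to the right by $s>0$ changes $\cJ_d$ by $d(G_\rho(s)-G_\rho(0))$, which is negative by \eqref{Gprime}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

By Propositions \ref{pro:F} and \ref{pro:analytic}, the convex function $F$ is analytic away from $1/d$. The means of the critical maximizers fill the interval $[m_-,m_+]$, where $m_-=m_+-a^2$. Formula \eqref{Fprime} gives
\begin{equation}\label{upm}
u_\pm=\frac{d\,m_\pm-2}{d-1}.
\end{equation}
For $d=2,3,4$, we have $a=0$ and $m_+=\frac54,\frac{35}{36},\frac{\pi^2}{12}$. So $F$ is differentiable at $1/d$, with the stated values of $u_\pm$. For $d\ge5$, substituting $a$, $b$ and $\tanh^2\theta=(d-4)/d$ gives \eqref{uplus} and \eqref{latent}. The product in \eqref{latent} comes from Gauss's identity $\sum_n(-1)^nq^{n^2}=\prod_{n\ge1}(1-q^n)/(1+q^n)$. \qed

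\subsection{Proof of Theorem \ref{thm1}}

Existence and analyticity follow from Propositions \ref{pro:F} and \ref{pro:analytic}. The convergence of $\cE_N$ at points where $F$ is differentiable follows from Chernoff's bound. It remains to show that $F$ is not analytic at $1/d$. For $d\ge5$, this is contained in Theorem \ref{thm2}.

For $d=2$, we have $Z_N(\beta)=B(N^2\beta^2,\dots,N^2\beta^2)$, so $F(\beta)=W(\delta_{\beta^2})$. This equals $\beta^2$ for $\beta\le\frac12$ and $2\beta-\frac12\log2\beta-\frac34$ for $\beta\ge\frac12$.

For $d=3$ and $d=4$, we compute the mean $m$ of the maximizer for $g<d$. In the rest of this proof, $[a,b]\subset(0,\infty)$ denotes the support of the corresponding measure $\nu$, and $\bar\zeta=\int\zeta\,\dd\nu$. Multiplying \eqref{saddle} by $\zeta$ and integrating against $\nu$, we get
\begin{equation}\label{virial}
2gm=2d\bar\zeta+\frac{4-d}2 .
\end{equation}

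\emph{The case $d=3$.} By \eqref{hom}, the even function $Q(z)=f(z)f(-z)(f(z)+f(-z))$ has no jump on $[a,b]$. It is bounded near $\pm[a,b]$, and hence entire. At infinity,
\[
f(z)=-2gz+2+z^{-1}+\bar\zeta z^{-2}+O(z^{-3}).
\]
Therefore $Q(z)=-16g^2z^2+16(1+g)-8g^2\bar\zeta$. By \eqref{sigma}, $Q(0)=2(2-\sigma)^3=16(1-g/3)^{3/2}$. This determines $\bar\zeta$, and \eqref{virial} and \eqref{Fprime} give
\[
u(\beta)=\beta+\frac12-\frac1{8\beta}-\beta\Big(1-\frac1{3\beta}\Big)^{3/2},\qquad \beta>\frac13 .
\]
This function does not extend analytically to $1/3$.

\emph{The case $d=4$.} Put $e(x)=2+\int\zeta(x-\zeta^2)^{-1}\dd\nu(\zeta)$. Equation \eqref{saddle} becomes $e_++e_-=g\sqrt x$ on $(a^2,b^2)$. Since $e$ is bounded, the Plemelj formula gives
\[
e(x)=\frac g{2\pi}\sqrt{(x-a^2)(x-b^2)}\int_{a^2}^{b^2}\frac{\sqrt t\,\dd t}{(x-t)\sqrt{(t-a^2)(b^2-t)}} .
\]
Let $\kappa=a/b$, and let $K$ and $E$ now be the complete elliptic integrals of modulus $\sqrt{1-\kappa^2}$. We know that $e(x)=2+\bar\zeta/x+O(x^{-2})$ at infinity, and that $e(0)=2-\sigma=\sqrt{4-g}$. These conditions yield
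\[
gbE=2\pi,\qquad \bar\zeta=\frac{b^2}3\Big(1+\kappa^2-\frac{2\kappa^2K}E\Big),\qquad \sqrt{4-g}=\frac{2\kappa K}E .
\]
Together with \eqref{virial}, they give
\[
g^3m=\frac{16\pi^2}{3E^2}\Big(1+\kappa^2-\frac{2\kappa^2K}{E}\Big).
\]
Since $K\ge E$, we have $\kappa\to0$ as $g\uparrow4$. In this limit $K\sim\log(1/\kappa)$ and $E-1\sim\frac12\kappa^2\log(1/\kappa)$. Hence
\[
g^3m-\frac{16\pi^2}3\sim-16\pi^2\kappa^2\log\frac1\kappa\sim-\frac{8\pi^2(4-g)}{|\log(4-g)|}.
\]
The right-hand side is $o(4-g)$ but not $O((4-g)^2)$. So $m$ does not extend analytically to $g=4$, and $F$ is not analytic at $1/4$ by \eqref{Fprime}. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec5}

Let $d\ge5$ and $g=d$. Recall that $\rho_t$ has left endpoint $t$ and mean $m_-+t$, and put
\[
Y_N=m(\mu_\lambda)-m_- .
\]
Under $\mathbb P_N$, the matrix $A-\beta S$ is Gaussian and independent of $S$, and $\|\beta S\|\le1$. This has two consequences. First, there is a constant $M>b^2$ such that $\lambda\in[0,M]^N$ with probability tending to one. Second, $m(\mu_\lambda)-\beta^2N^{-1}\Tr SS^*\to\beta$ in probability. By \eqref{upm}, the latter means that
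\[
Y_N-\frac{d-1}d(\cE_N-u_-)\to0
\]
in probability. It therefore suffices to prove that $Y_N$ converges in law to the uniform distribution on $[0,a^2]$.

By Propositions \ref{pro:F} and \ref{pro:crit}, there is a sequence $\epsilon_N\to0$ for which the following event $\Omega_N$ has probability tending to one: $\lambda\in[0,M]^N$, and $\mu_\lambda$ is within Wasserstein distance $\epsilon_N$ of some $\rho_t$. On $\Omega_N$ we have $|Y_N-t|\le\epsilon_N$.

\subsection{The smallest eigenvalue}

\begin{lem}\label{lem:outlier}
For every $\epsilon>0$, we have $\mathbb P_N(\min_j\lambda_j<Y_N-\epsilon)\to0$.
\end{lem}

\begin{proof}
We condition on all eigenvalues but one, following \cite{BDG}. By exchangeability, a union bound and the compactness of $[0,a^2]$, it is enough to prove the following. Take any sequence of configurations $(\lambda_2,\dots,\lambda_N)\in[0,M]^{N-1}$ whose empirical measures converge to $\rho_t$, with $t\ge\epsilon/2$. Then
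\begin{equation}\label{cond}
\limsup_{N\to\infty}\frac1N\log\mathbb P_N\big(\lambda_1\le t-\epsilon/2\,\big|\,\lambda_2,\dots,\lambda_N\big)<0 .
\end{equation}
By \eqref{pN}, the conditional density of $\lambda_1$ is proportional to $e^{N\mathcal U_N(x)}$, where
\[
\mathcal U_N(x)=\frac2N\sum_{l\ge2}\log|x-\lambda_l|-d\cdot x+d\,\Gamma_N(x),\qquad \Gamma_N(x)=NW_N(x,\lambda_2,\dots,\lambda_N)+\text{const}.
\]
The function $\Gamma_N$ is concave. Write $\Upsilon=\Upsilon_{\rho_t}$ and $y=y_{\rho_t}$, and let $I^\circ$ be the interior of $\supp\rho_t$.

We claim that $\Gamma_N'(x)\to y(x)$ for $x\in I^\circ$. Set $\lambda_1=x$ and $y_j=N\partial_jW_N(\lambda)$. Since $W_N$ is symmetric and concave, $\lambda_j\le\lambda_l$ implies $y_j\ge y_l$. Let $v\ge0$ be smooth with compact support in $I^\circ$. By Proposition \ref{pro:BG}, the concave functions $\tau\mapsto W_N(\lambda+\tau v(\lambda))$ converge for small $|\tau|$. By \eqref{freeze}, their limit is differentiable at $0$ with derivative $\int vy\,\dd\rho_t$. Hence
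\[
\frac1N\sum_jv(\lambda_j)y_j\to\int vy\,\dd\rho_t .
\]
Taking $v$ supported just to the left of $x$, and then just to the right, we obtain $y_1\to y(x)$. This is the claim.

Choose the additive constant so that $\Gamma_N=\Upsilon$ at one fixed point of $I^\circ$. Then $\Gamma_N\to\Upsilon$ locally uniformly on $I^\circ$. Let $\ell$ be the value of $2\Lambda_{\rho_t}-V_{\rho_t}$ on the support. Jensen's inequality on a compact interval $I_0\subset I^\circ$ gives
\begin{equation}\label{lower}
\liminf_{N\to\infty}\frac1N\log\int_0^\infty e^{N\mathcal U_N}\dd x\ge\lim_{N\to\infty}\frac1{|I_0|}\int_{I_0}\mathcal U_N\,\dd x=\ell .
\end{equation}
Next, bound $\Gamma_N$ by its tangent at a point of $I^\circ$, and let this point tend to $t$. By the upper semicontinuity of logarithmic potentials,
\[
\limsup_{N\to\infty}\ \sup_{0\le x\le t-\epsilon/2}\mathcal U_N(x)\le\sup_{0\le x\le t-\epsilon/2}\Big[2\Lambda_{\rho_t}(x)-d\cdot x+d\big(\Upsilon(t)+y(t)(x-t)\big)\Big].
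\]
The function in brackets is strictly concave on $[0,t]$. At $x=t$ it equals $\ell$, and its derivative vanishes there as in (A4). The supremum is therefore less than $\ell$. With \eqref{lower}, this proves \eqref{cond}.
\end{proof}

\subsection{Translation invariance of the limit law}

Since $g=d$, formula \eqref{pN} gives, for $s>0$,
\[
p_N(\lambda+s)=p_N(\lambda)\,P(N^2\lambda;N^2s)^d .
\]
Thus, for every continuous function $\varphi\ge0$ with compact support,
\begin{equation}\label{shift}
\mathbb E_N\big[\varphi(Y_N-s)\,\mathbf 1_{\{\min_j\lambda_j\ge s\}}\big]=\mathbb E_N\big[\varphi(Y_N)\,P(N^2\lambda;N^2s)^d\big].
\end{equation}
Let $\mathfrak m$ be a subsequential limit of the laws of $Y_N$. It is supported in $[0,a^2]$.

Suppose that $\supp\varphi\subset(0,\infty)$. By Lemma \ref{lem:outlier}, removing the indicator in \eqref{shift} costs $o(1)$. Since $P\le1$, we obtain
\begin{equation}\label{ineq1}
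\int\varphi(x-s)\,\dd\mathfrak m(x)\le\int\varphi\,\dd\mathfrak m .
\end{equation}

Suppose instead that $\supp\varphi\subset(-\infty,a^2-s-\epsilon]$ for some $\epsilon>0$. On $\Omega_N\cap\{\varphi(Y_N)\ne0\}$, the nearby measure $\rho_t$ has $c(\rho_t)=a^2-t\ge s+3\epsilon/4$ for large $N$. Hence $\sigma_{\mu_\lambda}(s+\epsilon/2)\ge2+\delta$ on this event, with $\delta>0$ independent of $N$. By \eqref{gap}, $P(N^2\lambda;N^2s)\to1$ uniformly there. Now \eqref{shift} gives
\begin{equation}\label{ineq2}
\int\varphi(x-s)\,\dd\mathfrak m(x)\ge\int\varphi\,\dd\mathfrak m .
\end{equation}

Together, \eqref{ineq1} and \eqref{ineq2} show that the restriction of $\mathfrak m$ to $(0,a^2)$ is invariant under translations within this interval. It is therefore a multiple of Lebesgue measure. Take $s=a^2/2$. Inequality \eqref{ineq1}, with $\varphi$ concentrated near $a^2/2$, excludes an atom at $a^2$. Inequality \eqref{ineq2}, with $\varphi$ concentrated near $0$, excludes an atom at $0$. So $\mathfrak m$ is the uniform distribution on $[0,a^2]$.

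Finally, the ratio in \eqref{fss} equals $\mathbb E_N\,e^{\tau d(d-1)\cE_N}$, and $|\cE_N|\le1$. This gives \eqref{fss}, and the statement about the zeros follows from Hurwitz's theorem. \qed

\begin{appendices}
\section{Equilibrium measures in a convex field}

Let $V$ be continuous and strictly convex on $[0,\infty)$ and continuously differentiable on $(0,\infty)$, and suppose that $V(\lambda)/\lambda$ has a positive limit at infinity. Recall that $\Lambda_\mu(\lambda)=\int\log|\lambda-t|\dd\mu(t)$. Facts (A1)--(A3) are standard; see \cite[Sections I.1, I.3, I.4, IV.1 and IV.3]{ST}.

\begin{itemize}
\item[(A1)] The functional $\Sigma(\mu)-\int V\dd\mu$ has a unique maximizer in $\cP$, called the equilibrium measure of $V$. Its support is a compact interval $I=[\lambda_-,\lambda_+]$. Among compactly supported measures of finite energy, it is characterized by the following property: $2\Lambda_\mu-V$ equals a constant on $\supp\mu$ and does not exceed that constant elsewhere on $[0,\infty)$.

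\item[(A2)] The pair $(\lambda_-,\lambda_+)$ maximizes the Mhaskar--Saff functional
\[
\log\frac{l_+-l_-}4-\frac1{2\pi}\int_0^\pi V\Big(\frac{l_++l_-}2+\frac{l_+-l_-}2\cos t\Big)\dd t
\]
over $0\le l_-<l_+$.

\item[(A3)] Suppose that $V$ is analytic near $I$. Put $R(t)=\sqrt{(t-\lambda_-)(\lambda_+-t)}$ and $[V'](\lambda,t)=(V'(\lambda)-V'(t))/(\lambda-t)$. If $\lambda_->0$, the density of the equilibrium measure is $hR$, where
\[
h(\lambda)=\frac1{2\pi^2}\int_I[V'](\lambda,t)\frac{\dd t}{R(t)}>0 .
\]
If $\lambda_-=0$, the density is $h(\lambda)\sqrt{(\lambda_+-\lambda)/\lambda}$, where
\[
h(\lambda)=\frac1{2\pi^2}\int_I\big(V'(t)+\lambda[V'](\lambda,t)\big)\frac{\dd t}{R(t)}\ge h(0).
\]

\item[(A4)] Let $\mu$ have finite energy and be supported on a compact interval on which $2\Lambda_\mu-V$ is constant. Suppose that, at each endpoint other than $0$, its density is locally H\"older continuous and vanishes. Then $\mu$ is the equilibrium measure. Indeed, $2\Lambda_\mu-V$ is continuously differentiable near such an endpoint, so its derivative vanishes there. It is also concave on each component of the complement of the support in $[0,\infty)$. Hence (A1) applies.
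\end{itemize}
\end{appendices}

\end{document}
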